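\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amscd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\ov}{\overline}
\newcommand{\kb}{{\overline k}}
\newcommand{\Kb}{{\overline K}}
\newcommand{\Ga}{{\mathfrak g}}
\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\HH}{{\rm H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\title{The elementary obstruction and toric stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
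\maketitle

MSC Primary: 14G05, 14M17. Secondary: 11E72, 14F22, 14G20

\medskip

{\bf Abstract}

Borovoi, Colliot-Th\'el\`ene and Skorobogatov proved that, over a henselian
local field, a homogeneous space of a connected algebraic group with connected
geometric stabilizers has a rational point as soon as its elementary obstruction
vanishes. The group need not be linear. We deduce this theorem directly from
Tate duality and from Kneser's theorem on torsors under simply connected groups.
The main step replaces the stabilizers by tori, without splitting any new class
in the Brauer group of the ground field.

\bigskip

{\bf R\'esum\'e}

D'apr\`es Borovoi, Colliot-Th\'el\`ene et Skorobogatov, sur un corps local
hens\'elien, un espace homog\`ene d'un groupe alg\'ebrique connexe, \`a
stabilisateurs g\'eom\'etriques connexes, a un point rationnel d\`es que son
obstruction \'el\'ementaire s'annule. Nous d\'eduisons ce r\'esultat de la
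dualit\'e de Tate et du th\'eor\`eme de Kneser, par r\'eduction au cas o\`u les
stabilisateurs sont des tores.

\section{Introduction}

The ground field $k$ always has characteristic zero. We fix an algebraic closure
$\kb$ and put $\Ga=\Gal(\kb/k)$. Following Colliot-Th\'el\`ene and Sansuc
\cite{CS}, one says that the elementary obstruction of a geometrically integral
$k$-variety $X$ vanishes, and writes $ob(X)=0$, if the inclusion of $\Ga$-modules
$\kb^*\subset\kb(X)^*$ splits. A smooth $k$-point provides a splitting, and a
splitting forces $\Br k\to\Br k(X)$ to be injective. One would like to know when
these implications can be reversed.

Call $k$ a {\em henselian local field} if it is the fraction field of a henselian
discrete valuation ring with finite residue field. The complete ones are the
$p$-adic fields. The main theorem of Borovoi, Colliot-Th\'el\`ene and
Skorobogatov, together with its corollary (\cite{BCS}, Thm.~3.3 and Cor.~3.4),
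reads as follows.

\begin{theo}\label{main}
Let $k$ be a henselian local field and $G$ a connected algebraic $k$-group,
linear or not. For a homogeneous space $X$ of $G$ with connected geometric
stabilizers, the following are equivalent:

{\rm (a)} $X(k)\neq\emptyset$;

{\rm (b)} $ob(X)=0$;

{\rm (c)} the map $\Br k\to\Br k(X)$ is injective.
\end{theo}

The proof in \cite{BCS} modifies $G$ by a $z$-extension, and uses Springer's
class in nonabelian $\HH^2$ to construct an auxiliary space, fibred over a torsor
under a semiabelian variety. A point on the base is found by comparing several
duality pairings. A point in the fibre is supplied by a theorem of Borovoi
(\cite{B93}, Thm.~7.2), which rests on his abelianization of nonabelian $\HH^2$.
The equivalence of (b) and (c) is a separate theorem, valid for all geometrically
integral varieties (\cite{BCS}, Thm.~2.5). For linear $G$, the class $ob(X)$ was
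later described by hypercohomology in \cite{BvH}. The methods of \cite{B93} and
\cite{BCS} are still the ones used over other fields, see \cite{GL}, and we know
of no other proof of Theorem \ref{main}.

We give a proof which needs none of the results just listed. Its arithmetic
inputs are Kneser's vanishing theorem, and Tate duality for finite modules and
for abelian varieties. It works with condition (c) throughout, and has three
steps.

(i) The space $X$ is dominated by a homogeneous space whose stabilizers are tori,
and which still satisfies (c) (Proposition \ref{toric}). The fibres of this map
are affine bundles over flag varieties. We twist them so that their Picard group
has no Galois invariants; they then split no Brauer class.

(ii) If the stabilizers are diagonalizable, Weil restriction gives a torsor under
a quasi-trivial torus on which the group acts freely (Lemma \ref{weil}). Kneser's
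theorem then reduces the problem to a torsor under a commutative group.

(iii) For a connected commutative group, the torsors satisfying (c) have their
classes in a group $M$ such that $M=nM=0$ for some $n$
(Proposition \ref{comm}).

The variant for disconnected stabilizers (\cite{BCS}, Thm.~3.5) follows in a few
lines (Corollary \ref{disc}). We do not discuss the results of \cite{BCS} over
other fields.

\medskip

Step (i) appears to be new, but its tools are not. Describing a homogeneous space
by an extension of $\Ga$, and shrinking this extension by normalizers and by
d\'evissage, goes back to Springer \cite{Sp66}. The use of anisotropic maximal
tori in $p$-adic Galois cohomology is due to Kneser \cite{Kn}; it was carried
over to $\HH^2$ by Douai and by Borovoi, see \cite{B93}. Lemma \ref{cox} is a
combinatorial form of the existence of such tori, and its proof adapts Springer's
twisted Coxeter elements (\cite{Sp74}, Section 7; compare \cite{DeB}). In step
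(ii), the idea of adjoining a quasi-trivial torus and then dividing by the simply
connected group is Borovoi's \cite{B96}, and is also used in \cite{BCS}. Only our
construction of the torsor differs; Brion \cite{Br14} uses Weil restriction of
linearized line bundles in a similar way. For semiabelian varieties, the result of
step (iii) is contained in \cite{BCS}, and also follows from the duality for
$1$-motives of Harari and Szamuely \cite{HS}. The routine reductions (completing
$k$, making the stabilizers linear, dividing by the unipotent radical) follow
\cite{BCS}, and are proved again below.

\section{Elementary obstruction and the Brauer group}

\subsection{Preliminaries}

We write $\ov X=X\times_k\kb$. We say that a geometrically integral $k$-variety
$X$ has {\em property} (Br) if $\Br k\to\Br k(X)$ is injective.

\begin{lem}\label{facts}
Let $X$ and $Y$ be smooth, geometrically integral $k$-varieties.

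{\rm (i)} If $X(k)\neq\emptyset$, then $ob(X)=0$. If $ob(X)=0$, then $X$ has
{\rm (Br)}.

{\rm (ii)} If $\kb[X]^*=\kb^*$ and $(\Pic\ov X)^\Ga=0$, then $X$ has {\rm (Br)}.

{\rm (iii)} Let $Y\to X$ be a dominant morphism. If $Y$ has {\rm (Br)}, so has
$X$. If $X$ has {\rm (Br)}, and the generic fibre is a geometrically integral
$k(X)$-variety with {\rm (Br)}, then $Y$ has {\rm (Br)}.
\end{lem}

{\em Proof\/} These facts are standard (cf.\ \cite{CS}, Section 2.2). By
Hilbert's Theorem 90, $\HH^2(k,\kb(X)^*)$ injects into $\Br k(X)$. Thus (Br) says
that $\HH^2(k,\kb^*)\to\HH^2(k,\kb(X)^*)$ is injective.

(i) Local parameters at a $k$-point embed $\kb(X)$ equivariantly into
$\kb((t_1))\cdots((t_d))$. Taking the leading coefficient $d$ times gives an
equivariant retraction $\kb(X)^*\to\kb^*$. Any such retraction makes the above
map on $\HH^2$ injective.

(ii) The sequence $0\to\kb(X)^*/\kb^*\to\Div\ov X\to\Pic\ov X\to0$ is exact, and
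$\HH^1(k,\Div\ov X)=0$ because $\Div\ov X$ is a permutation module. Hence
$\HH^1(k,\kb(X)^*/\kb^*)=0$, which gives the injectivity.

(iii) Consider the maps $\Br k\to\Br k(X)\to\Br k(Y)$. QED

\subsection{Local fields}\label{local}

\begin{lem}\label{complete}
Let $k$ be a henselian local field with completion $\hat k$, and let $X$ be a
smooth, geometrically integral $k$-variety. If $X$ has {\rm (Br)}, so has the
$\hat k$-variety $X_{\hat k}$. If $X(\hat k)\neq\emptyset$, then
$X(k)\neq\emptyset$.
\end{lem}

{\em Proof\/} By Greenberg's theorem \cite{Gr}, a $k$-scheme of finite type with
a $\hat k$-point has a $k$-point. This gives the second claim.

Every class in $\Br\hat k$ comes from some $\alpha\in\Br k$, since it is
represented by a cyclic algebra built from an unramified extension and a
uniformizer. Suppose that $\alpha$ vanishes in $\Br\hat k(X)$. As $X$ is smooth,
$\alpha$ vanishes in $\Br X_{\hat k}$, hence in $\Br(X\times_k\Spec A)$ for some
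finitely generated $k$-subalgebra $A\subset\hat k$. Specializing at a $k$-point of
$\Spec A$, we find that $\alpha$ vanishes in $\Br X$. So $\alpha=0$ if $X$ has
(Br). QED

\medskip

Now let $k$ be $p$-adic, so that $\Br k=\Q/\Z$. For an abelian group $M$ put
$M^D=\Hom(M,\Q/\Z)$. For a commutative algebraic $k$-group $C$, let $\Ext(C)$ be
the group of classes of extensions of $C$ by $\Gm$ in the abelian category of
commutative algebraic $k$-groups. Each extension has a connecting map
$\HH^1(k,C)\to\Br k$. This defines a homomorphism, functorial in $C$,
$$\theta_C\colon\HH^1(k,C)\to\Ext(C)^D.$$
We shall use three classical theorems.

\medskip

(K) {\em Every $k$-torsor under a semisimple simply connected $k$-group has a
$k$-point} (Kneser \cite{Kn}).

(T1) {\em For a finite commutative $k$-group $F$, the map $\theta_F$ and the
natural map $\HH^2(k,F)\to\Hom_k(F,\Gm)^D$ are bijective} (Tate; \cite{Mi},
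Thm.~I.2.1).

(T2) {\em For an abelian variety $A$ over $k$, the map $\theta_A$ is injective}
(Tate; \cite{Mi}, Thm.~I.3.2).

\medskip

\noindent In \cite{Mi}, (T1) is stated with extensions of the Galois module
$F(\kb)$ by $\kb^*$. By Galois descent these are the same as extensions of $F$ by
$\Gm$.

\section{Homogeneous spaces}

Groups act on the left. Algebraic groups over $\kb$ are identified with their
groups of $\kb$-points, and $\widehat H$ is the character group of $H$.

\subsection{Algebraic groups and their homogeneous spaces}\label{structure}

In this subsection $k$ is any field of characteristic zero, and $G$ is a
connected $k$-group. We refer to \cite{Bo} and \cite{Br17} for the structure of
algebraic groups. In particular, homogeneous spaces are quasi-projective, $G$ is
an extension of an abelian variety by a connected linear group $G^{\rm lin}$, and
the quotient of $G$ by its centre is linear. Let $G^{\rm u}$ be the unipotent
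radical of $G^{\rm lin}$; it is normal in $G$.

Suppose that $G^{\rm u}=1$. Let $G^{\rm ss}$ be the derived group of
$G^{\rm lin}$, let $G^{\rm sc}$ be its simply connected cover, and let $S$ be the
identity component of the centre of $G$. The group $G/SG^{\rm lin}$ is both
linear and an abelian variety, so $G=SG^{\rm lin}$. Hence $S$ contains the
connected centre of $G^{\rm lin}$, and $G=SG^{\rm ss}$. Multiplication is
therefore a surjective homomorphism with finite central kernel
\begin{equation}\label{isog}
S\times G^{\rm sc}\to G.
\end{equation}

Recall also that if $H$ is a closed subgroup of a semisimple simply connected
group $G'$ over an algebraically closed field of characteristic zero, then
attaching to a character its associated line bundle gives an isomorphism
(\cite{KKV}, Prop.~3.2)
\begin{equation}\label{pic}
\widehat H\simeq\Pic(G'/H).
\end{equation}

Return to an arbitrary connected $G$, and put $\cG=G(\kb)\rtimes\Ga$. Call a
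subgroup $E\subset\cG$ {\em admissible} if it maps onto $\Ga$, contains an open
subgroup of $\Ga\subset\cG$, and meets $G(\kb)$ in a Zariski closed subgroup $H$.
We call $H$ the {\em geometric part} of $E$.

If $X$ is a homogeneous space of $G$, then $\cG$ acts on $X(\kb)$ with admissible
stabilizers. Conversely, let $E$ be admissible. An element $\sigma\in\Ga$ acts on
$\cG/E=\ov G/H$ by the semilinear automorphism
\begin{equation}\label{action}
gH\mapsto\sigma(g)aH,\qquad\text{where } a\in G(\kb),\ a^{-1}\sigma\in E.
\end{equation}
On an open subgroup of $\Ga$ one can take $a=1$. Galois descent for
quasi-projective varieties thus yields a homogeneous space $X_E$ of $G$ with
$X_E(\kb)=\cG/E$. An inclusion $E'\subset E$ yields a surjective $G$-morphism
$X_{E'}\to X_E$. For example, if $G'$ is a normal $k$-subgroup of $G$, then
$G'(\kb)E$ defines the quotient $X_E/G'$. It is a homogeneous space of $G/G'$,
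and the geometric fibres of $X_E\to X_E/G'$ are the orbits of $G'$.

\begin{lem}\label{unip}
Let $E$ be admissible with geometric part $T\times U$, where $T$ is a torus and
$U$ is unipotent. Then $E$ contains an admissible subgroup with geometric
part $T$.
\end{lem}

{\em Proof\/} The subgroup $D=T\times[U,U]$ is normal in $E$, and $E/D$ is an
extension of $\Ga$ by $U/[U,U]$. The latter is a discrete $\Ga$-module and a
$\Q$-vector space, so its $\HH^2$ vanishes. Choose a set-theoretic section
$\sigma\mapsto a_\sigma\sigma$ of $E\to\Ga$, with $a_\sigma$ locally constant and
$a_1=1$. Modulo $D$, its factor set $a_\sigma\sigma(a_\tau)a_{\sigma\tau}^{-1}$ is
the coboundary of a locally constant cochain, which vanishes near $1$. Correcting
by this cochain gives a homomorphic section $\Ga\to E/D$. The inverse image in $E$
of its image is admissible, with geometric part $D$. We conclude by induction on
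$\dim U$. QED

\medskip

For a linear $\kb$-group $H$, let $H_1$ be the intersection of the kernels of its
characters. Thus $H_1=1$ if $H$ is diagonalizable.

\begin{lem}\label{weil}
Let $X$ be a homogeneous space of $G$, and suppose that the stabilizer $H$ of
$x\in X(\kb)$ is linear. There exist a $k$-torus $P$, a homogeneous space $Z$ of
$G\times P$ and a $G$-morphism $Z\to X$ such that:

{\rm (i)} the stabilizer in $\ov G$ of any point of $Z(\kb)$ above $x$ is $H_1$;

{\rm (ii)} if $X$ has {\rm (Br)}, so has $Z$.
\end{lem}

{\em Proof\/} Choose $\chi\colon H\to\Gm^n$ with kernel $H_1$, and a finite
extension $k'\subset\kb$ of $k$ over which $x$ and $\chi$ are defined. Embed $H$
in $G_{k'}\times\Gm^n$ by $h\mapsto(h,\chi(h))$. Then
$$Q=(G_{k'}\times\Gm^n)/H\longrightarrow G_{k'}/H=X_{k'}$$
is a $G_{k'}$-equivariant torsor under $\Gm^n$, and the points of $Q$ above $x$
have stabilizer $H_1$ in $\ov G$. The Weil restriction
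$R_{k'/k}Q\to R_{k'/k}X_{k'}$ is a torsor under $P=R_{k'/k}\Gm^n$: over $\kb$ it
is the product of the conjugates of $Q\to X_{k'}$. Let $Z\to X$ be its pull-back
by the diagonal map $X\to R_{k'/k}X_{k'}$. The group $G$ acts on $Z$ through the
diagonal map $G\to R_{k'/k}G_{k'}$. This action commutes with that of $P$, so $Z$
is homogeneous under $G\times P$.

The group $H$ acts on the fibre above $x$ through a homomorphism $H\to\ov P$,
which must kill $H_1$. Its kernel is exactly $H_1$, because the projection
$Z_{k'}\to Q$ is equivariant. This proves (i). The generic fibre of $Z\to X$ has
a rational point, by Shapiro's lemma and Hilbert's Theorem 90. So (ii) follows
from Lemma \ref{facts} (i) and (iii). QED

\subsection{$p$-adic fields: toric stabilizers}

\begin{lem}\label{cox}
Let $k$ be a $p$-adic field and $R$ a reduced root system with Weyl group $W$.
Every continuous homomorphism $\Ga\to\Aut(R)/W$ lifts to a continuous
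homomorphism $\rho\colon\Ga\to\Aut(R)$ whose image fixes no nonzero vector in the
real span of $R$.
\end{lem}

{\em Proof\/} Fix a base $\Delta$ of $R$; coordinates will refer to $\Delta$.
Since $\Aut(R)=W\rtimes\Aut(R,\Delta)$, there is a lift $\rho_0$ which permutes
$\Delta$. Write $\Ga=I\rtimes\widehat\Z$, where $I$ is the inertia group and
$\widehat\Z$ is topologically generated by a Frobenius element $\varphi$.

Let $\Delta_1,\dots,\Delta_r$ be the orbits of $\Ga$ on $\Delta$, and choose an
orbit $O_i\subset\Delta_i$ of $I$. Let $w_i$ be the longest element of the group
generated by the reflections in the roots of $O_i$. It is the only element of that
group sending $O_i$ to $-O_i$, so it commutes with $\rho_0(I)$. It changes only
those coordinates of a vector which are indexed by $O_i$. Put $w=w_1\cdots w_r$.
As $w$ commutes with $\rho_0(I)$, we obtain a continuous lift $\rho$ by setting
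$$\rho|_I=\rho_0|_I,\qquad\rho(\varphi)=w\rho_0(\varphi).$$

Let $v$ be fixed by $\rho(\Ga)$, and consider
$$u=w^{-1}v-v=\rho_0(\varphi)v-v.$$
The first expression shows that the coordinates of $u$ vanish outside the $O_i$.
It also shows that $u$ is $I$-invariant, so they are constant on each $O_i$. The
second expression shows that their sum over each $\Delta_i$ is zero. Hence $u=0$,
that is, $v$ is fixed by $w$ and by $\rho_0(\Ga)$.

The $O_i$ are disjoint, so $wv=v$ gives successively $w_rv=v,\dots,w_1v=v$. Take
an $\Aut(R)$-invariant scalar product. Since $w_i$ fixes $v$ and negates
$\sum_{\alpha\in O_i}\alpha$, we have $\sum_{\alpha\in O_i}(v,\alpha)=0$. But
$(v,\alpha)$ is constant for $\alpha\in\Delta_i$. Thus $v$ is orthogonal to
$\Delta$, and $v=0$. QED

\begin{prop}\label{toric}
Let $k$ be a $p$-adic field. Let $X$ be a homogeneous space of a connected
$k$-group $G$, with connected linear geometric stabilizers. There exist a
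homogeneous space $Y$ of $G$ whose geometric stabilizers are tori, and a
$G$-morphism $Y\to X$ such that $\Br k(X)\to\Br k(Y)$ is injective.
\end{prop}

{\em Proof\/} {\it Construction of $Y$.}
Let $E\subset\cG$ be the stabilizer of a point $x\in X(\kb)$, and $H$ its
geometric part. Let $T$ be a maximal torus of $H$, let $R\subset\widehat T$ be the
root system of $H/H^{\rm u}$, and let $W$ be its Weyl group.

Let $N$ be the normalizer of $T$ in $E$. It maps onto $\Ga$, because the maximal
tori of $H$ are conjugate. An element $e\in N$ with image $\sigma_e\in\Ga$ acts on
$\widehat T$ by
$$(e\chi)(t)=\sigma_e(\chi(e^{-1}te)),$$
and this action preserves $R$. We get a homomorphism $\nu\colon N\to\Aut(R)$. Its
kernel contains an open subgroup of $\Ga$, since over some finite extension of $k$
the point $x$ is rational and $T$ is defined and split. The map $\nu$ sends
$N\cap H$ onto $W$. The kernel of $N\cap H\to W$ is the centralizer of $T$ in $H$,
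which has the form $T\times U$ with $U$ unipotent (\cite{Bo}, 11.20 and 12.1).

Thus $\nu$ induces a continuous homomorphism $\Ga\to\Aut(R)/W$. Let $\rho$ be a
lift as in Lemma \ref{cox}. The group
$$\{e\in N:\ \nu(e)=\rho(\sigma_e)\}$$
is admissible, with geometric part $T\times U$. By Lemma \ref{unip} it contains
an admissible subgroup $E'$ with geometric part $T$. Set $Y=X_{E'}$. Then
$\ov Y=\ov G/T$, and $E'\subset E$ gives a $G$-morphism $Y\to X$. The group
$\Ga=E'/T$ acts on $\widehat T$, and it acts on the root lattice $\Z R$ through
$\rho$.

\medskip

{\it The generic fibre.}
Put $K=k(X)$ and choose an algebraic closure $\Kb\supset\kb$. The map
$\Gal(\Kb/K)\to\Ga$ is onto, since $X$ is geometrically integral. Let $\Phi$ be
the generic fibre of $Y\to X$. We check the hypotheses of Lemma \ref{facts} (ii)
for the $K$-variety $\Phi$.

For $\chi\in\widehat T$, let $\cL_\chi$ be the $\ov G$-linearized line bundle on
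$\ov Y$ obtained from $\ov G\times{\mathbf A}^1$ by identifying $(gt,z)$ with
$(g,\chi(t)z)$. If $e=a^{-1}\sigma\in E'$, the formula
$(g,z)\mapsto(\sigma(g)a,\sigma(z))$ defines a semilinear isomorphism
$\cL_\chi\to\cL_{e\chi}$ above (\ref{action}). Hence the homomorphism
$$\lambda\colon\Z R\to\Pic\ov Y\to\Pic\Phi_{\Kb},\qquad\chi\mapsto[\cL_\chi],$$
is $\Gal(\Kb/K)$-equivariant.

Choose an element of $G(\Kb)$ taking $x$ to the generic point of $X$. Translation
by this element preserves each $\cL_\chi$, and identifies $(H/T)_{\Kb}$ with
$\Phi_{\Kb}$. In particular $\Phi$ is smooth and geometrically integral. Let
$B\supset T$ be a Borel subgroup of $H$. The map $H/T\to H/B$ is a Zariski locally
trivial fibration in affine spaces, so pull-back along it is bijective on
invertible functions and on Picard groups. Its base is the flag variety of the
simply connected group with root system $R$. This variety is projective, and by
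(\ref{pic}) its Picard group is the weight lattice of $R$. The same holds over
$\Kb$.

We conclude that $\Kb[\Phi]^*=\Kb^*$, and that $\lambda$ is, as a map of abelian
groups, the inclusion of the root lattice in the weight lattice. So
$\Pic\Phi_{\Kb}$ is torsion-free, and contains $\Z R$ as a Galois submodule of
finite index. By the choice of $\rho$ it has no nonzero invariants. Lemma
\ref{facts} (ii) now shows that $\Br K$ injects into $\Br K(\Phi)=\Br k(Y)$. QED

\medskip

{\it Remark\/} The choice of $\rho$ matters. Take $X=\Spec k$ and
$G={\rm SL}_1(D)$, where $D$ is the quaternion division algebra. The lift
$\rho_0$ would give the variety of pure quaternions with $q^2=1$, whose function
field splits $D$. The lift $\rho$ gives the variety $q^2=d$, where $k(\sqrt d)$ is
the unramified quadratic extension of $k$.

\subsection{$p$-adic fields: commutative groups}

\begin{prop}\label{comm}
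Let $k$ be a $p$-adic field, and $V$ a $k$-torsor under a connected commutative
$k$-group $C$. If $V$ has {\rm (Br)}, then $V(k)\neq\emptyset$.
\end{prop}

{\em Proof\/} The class $[V]\in\HH^1(k,C)$ vanishes over $k(V)$. So does its image
in $\Br k$ under the connecting map of any extension of $C$ by $\Gm$. By (Br) all
these images are zero, that is, $[V]$ lies in $M=\ker\theta_C$. We show that
$M=0$.

The group $C^{\rm lin}$ is the product of a torus and a vector group. Hence
$\HH^1(k,C^{\rm lin})$ is killed by the degree $n$ of a finite extension splitting
this torus. By (T2) and the functoriality of $\theta$, the image of $M$ in
$\HH^1(k,C/C^{\rm lin})$ is zero. Thus $M$ lies in the image of
$\HH^1(k,C^{\rm lin})$, and $nM=0$.

Multiplication by $n$ on $C$ is onto, with finite kernel $F$. This gives a diagram
with exact rows, commutative up to sign:
$$
\begin{CD}
\HH^1(k,F)@>i>>\HH^1(k,C)@>n>>\HH^1(k,C)@>>>\HH^2(k,F)\\
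@V{\theta_F}VV @V{\theta_C}VV @V{\theta_C}VV @VVV\\
\Ext(F)^D@>>>\Ext(C)^D@>n>>\Ext(C)^D@>>>\Hom_k(F,\Gm)^D
\end{CD}
$$
The outer vertical maps are bijective by (T1). Let $c\in M$. Its image in
$\HH^2(k,F)$ is zero, so $c=nc'$ for some $c'\in\HH^1(k,C)$. Since
$n\theta_C(c')=0$, there is $f\in\HH^1(k,F)$ with $\theta_C(c')=\theta_C(i(f))$.
Then $c'-i(f)\in M$ and $n(c'-i(f))=c$. Therefore $M=nM=0$. QED

\subsection{Henselian local fields: proof of the main theorem}

{\em Proof of Theorem\/} \ref{main}. Lemma \ref{facts} (i) gives
(a) $\Rightarrow$ (b) $\Rightarrow$ (c). Assume that $X$ has (Br); we must find a
$k$-point. By Lemma \ref{complete} we may take $k$ to be $p$-adic.

\medskip

{\it First reduction.}
Divide $G$ by the kernel of its action on $X$. The stabilizers remain connected. A
central element which fixes one point fixes all points, so the stabilizers now
meet the centre of $\ov G$ trivially. Hence they are linear. By Proposition
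\ref{toric} we may replace $X$ by a homogeneous space which has (Br) and whose
geometric stabilizers are tori.

\medskip

{\it Second reduction.}
The unipotent group $G^{\rm u}$ now acts freely on $X$. Since
$\HH^1(k,G^{\rm u})=1$, every $k$-point of $X/G^{\rm u}$ lifts to $X$. The space
$X/G^{\rm u}$ has (Br) by Lemma \ref{facts} (iii), and its geometric stabilizers
in $G/G^{\rm u}$ are tori. So we may also assume that $G^{\rm u}=1$.

\medskip

{\it End of the proof.}
Let $S\times G^{\rm sc}$ act on $X$ through (\ref{isog}). A geometric stabilizer
is the inverse image of a torus under a central isogeny. It is generated by a torus
and a finite central subgroup, so it is diagonalizable. By Lemma \ref{weil} there
is a morphism $Z\to X$, where $Z$ is a homogeneous space of
$S\times G^{\rm sc}\times P$ which has (Br), and on which $G^{\rm sc}$ acts
freely.

The quotient $V=Z/G^{\rm sc}$ is homogeneous under the connected commutative group
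$S\times P$, so it is a torsor under a quotient of that group. It has (Br) by Lemma
\ref{facts} (iii), hence it has a $k$-point by Proposition \ref{comm}. The fibre of
$Z\to V$ at this point is a torsor under $G^{\rm sc}$, and has a $k$-point by (K).
Its image in $X$ is the point we want. QED

\medskip

{\it Disconnected stabilizers.}
Theorem \ref{main} fails for arbitrary stabilizers, by an example of Florence
\cite{Fl}. The following extension contains \cite{BCS}, Thm.~3.5.

\begin{cor}\label{disc}
Let $k$ be a henselian local field, and $G$ a connected $k$-group with
$G^{\rm u}=1$ and $G^{\rm ss}$ simply connected. Let $X$ be a homogeneous space of
$G$ with linear geometric stabilizer $H$. If $H_1$ is connected and
$\widehat{H_1}=0$, then conditions {\rm (a)}, {\rm (b)} and {\rm (c)} are
equivalent for $X$.
\end{cor}

{\em Proof\/} Only (c) $\Rightarrow$ (a) needs an argument. Take $Z\to X$ as in
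Lemma \ref{weil}. Since $G=SG^{\rm ss}$, the quotient $Z/G^{\rm ss}$ is a torsor
under a connected commutative group. It has (Br), hence a $k$-point $v$ by Theorem
\ref{main}. The group $H_1$ is connected, linear and without nontrivial
characters, so it lies in $\ov G{}^{\rm ss}$. Thus the fibre $Z_v$ is a homogeneous
space of $G^{\rm ss}$ whose geometric stabilizers are conjugate to $H_1$ in
$\ov G$. Invertible functions on $\ov{Z_v}$ are constant, as they are on
$\ov G{}^{\rm ss}$, and $\Pic\ov{Z_v}=0$ by (\ref{pic}). By Lemma \ref{facts} (ii)
and Theorem \ref{main}, $Z_v$ has a $k$-point, and therefore so has $X$. QED

\end{document}
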